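\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\aprhl}{\textsf{apRHL}$^+$}
\newcommand{\rname}[1]{[\textsc{#1}]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\rand}{\xleftarrow{\$}}
\newcommand{\lt}{\langle 1\rangle}
\newcommand{\rt}{\langle 2\rangle}
\newcommand{\cost}[1]{\lVert #1\rVert}
\newcommand{\out}{\mathrm{out}}
\newcommand{\J}[5]{\vdash #1 \sim_{#2} #3 : #4 \Longrightarrow #5}

\title{Completeness of Coupling Proofs for Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate couplings give short privacy proofs for algorithms such as Sparse Vector. Barthe, Gaboardi, Gr\'egoire, Hsu and Strub captured these proofs in the program logic \aprhl{} and showed that it is sound. Soundness leaves open whether a private program has a proof, and whether the best provable bound is the true one.

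We prove two converses for programs whose loops and sampling schedule are public. First, \aprhl{} with one additional final step proves $(\epsilon,\delta)$-privacy exactly when the program is $(\epsilon,\delta)$-private under every noise distribution, correlated or not, that obeys the shift inequality of Laplace noise. Second, when each output is described by a totally unimodular system of inequalities, the logic needs no addition: it derives $\epsilon$-privacy exactly when the program is $\epsilon$-private in the ordinary sense. This class contains Above Threshold, Sparse Vector and Report-noisy-max. We also show that the unrestricted converse is false.

As an application, we give a flow formula for the optimal privacy constant of an output-distinct DiP automaton. Deciding whether a given constant is correct is in PSPACE, and is coNP-hard already with one register.
\end{abstract}

\section{Introduction}

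A coupling proof of \emph{differential privacy}~\cite{DMNS} compares the runs of a program on two adjacent inputs. It pairs the noise of the first run with shifted noise in the second so that the outputs agree, and it pays in proportion to the shifts. Barthe, Gaboardi, Gr\'egoire, Hsu and Strub~\cite{BGGHS} formalized this method in the logic \aprhl{} and proved that every derivable judgment is valid. Their theorem is silent in two common situations:
\begin{itemize}
\item No derivation can be found. The program may be flawed, or the logic may be too weak.
\item A derivation gives the bound $\epsilon$. The program may in fact be much more private.
\end{itemize}
When can the logic also be trusted in the negative direction? We answer this question using two observations.
\begin{enumerate}
\item The sampling rules use a single fact about the noise, namely that a shift changes its probabilities by a bounded factor. This is a linear condition, so convex duality describes all of its consequences.
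\item If the noise vectors giving an output form a polyhedron, then privacy along an infinite ray of inputs forces one shift to work for all of them.
\end{enumerate}

\subsection*{Completeness for privacy logics}
Two kinds of completeness results are known. The logic \textsf{eRHL}~\cite{eRHL} is complete for the privacy of almost surely terminating programs. It achieves this with real-valued assertions, which can express the output probabilities themselves, so the result does not tell us what shift couplings can prove. For \emph{DiP automata}, a model of streaming algorithms like Sparse Vector, one can decide whether \emph{some} finite privacy bound holds~\cite{CSV,CSVB}, and couplings have been used for the same purpose~\cite{FLNN}. These procedures return a valid bound, without a guarantee that it is the least one.

\subsection*{Contributions}
We work with \emph{oblivious} programs, whose loops and sampling schedule depend only on public data. As usual for Hoare logics, completeness is relative to the assertion language.

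\paragraph{Soundness and completeness for robust privacy.}
We strengthen the soundness theorem for privacy judgments: a derivation establishes privacy under every joint noise distribution satisfying the shift inequality. We call this \emph{robust} privacy. After pointwise equality is generalized to a weighted covering principle, the converse holds for every oblivious program, every adjacency relation and all $(\epsilon,\delta)$ (Theorem~\ref{thm:robust}).

\paragraph{Exact completeness of the original logic.}
For \emph{unimodular} programs, which include all the algorithms verified in~\cite{BGGHS}, the least derivable $\epsilon$ equals the true privacy parameter, and both are given by linear programs (Theorem~\ref{thm:exact}). The hypothesis cannot be dropped. There are programs with arbitrarily small $\epsilon$ and no derivation at any cost (Theorem~\ref{thm:limits}).

\paragraph{Optimal constants for automata.}
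We determine the optimal privacy constant of every output-distinct DiP automaton, and show that checking a given constant is decidable (Theorem~\ref{thm:automata}). Chadha, Sistla and Viswanathan~\cite{CSV} left open how the difficulty of this problem compares with that of checking whether a constant exists.

\section{Differential privacy and noise}

\subsection{Programs and runs}
We use the language of~\cite{BGGHS}. It has $\mathsf{skip}$, assignments, sequencing, conditionals, while loops and two sampling commands. The command $y\rand\Lap_\alpha(e)$ stores $e+\eta$ in $y$, where $\eta\in\Z$ has probability proportional to $\exp(-\alpha|\eta|)$. The \emph{one-sided} command $y\rand\Lap^{\mathsf{os}}_\alpha(e)$ does the same with $\eta$ restricted to be non-negative. We call $\alpha>0$ the \emph{rate}. There are countably many memories, and the output is the final value of a variable $r$.

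A \emph{run} of $c$ from a memory $m$ is a finite sequence of integers such that $c$, started in $m$ and given these integers as its successive noise values, terminates after using all of them. Negative integers are allowed even at one-sided samplings, where they have probability zero. The \emph{schedule} of a run lists the rate and sidedness of each sampling it executes.

\begin{definition}[Oblivious program]
Divide the variables into public and private ones, and call an expression public if all of its variables are. A terminating program is \emph{oblivious} if:
\begin{itemize}
\item public variables are modified only by deterministic assignments of public expressions;
\item all loop guards are public; and
\item a conditional with a non-public guard contains no loop, no sampling and no assignment to a public variable.
\end{itemize}
\end{definition}

The public part of the memory then evolves deterministically and fixes the schedule. If the schedule has length $n$, the runs from $m$ are all the vectors $\eta\in\Z^n$. We write $c(m,\eta)$ for the final memory and $\out(m,\eta)$ for the output.

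The restriction is close to one that the logic already imposes, since its loop rule needs a bound on the number of iterations. A program whose loops have public bounds can be made oblivious without changing its output distribution: run each loop to its bound, execute every sampling unconditionally, and use private flags to discard the unwanted results.

\subsection{Admissible noise}
Fix a schedule with rates $\alpha_1,\dots,\alpha_n$. The \emph{cost} of a shift $s\in\R^n$ is
\[
\cost{s}=\begin{cases}\sum_i\alpha_i|s_i| & \text{if $s_i\ge0$ at every one-sided position $i$,}\\ \infty&\text{otherwise.}\end{cases}
\]
The cost is subadditive, and $\sum_{s\in\Z^n}e^{-\cost{s}}<\infty$.

\begin{definition}[Admissible noise]
A probability distribution $\nu$ on $\Z^n$ is \emph{admissible} if it satisfies the \emph{shift inequality}
\[
\nu(a)\le e^{\cost{b-a}}\,\nu(b)\qquad\text{whenever }\cost{b-a}<\infty .
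\]
\end{definition}

The \emph{standard noise}, in which the coordinates are independent and distributed as the commands prescribe, is admissible. So are its translates, and many distributions with dependent coordinates.

\begin{definition}[Privacy and robust privacy]
Let $c$ be oblivious, and let the adjacency relation $\Phi$ relate only memories with the same public part. Consider the inequalities
\begin{equation}\label{eq:dp}
\Pr_{\eta\sim\nu}[\out(m_1,\eta)\in S]\le e^{\epsilon}\Pr_{\eta\sim\nu}[\out(m_2,\eta)\in S]+\delta
\end{equation}
for all $(m_1,m_2)\in\Phi$ and all sets $S$. The program is \emph{$(\epsilon,\delta)$-private} if they hold for the standard noise. It is \emph{robustly $(\epsilon,\delta)$-private} if they hold for every admissible $\nu$. We omit $\delta$ when it is zero.
\end{definition}

\section{From privacy to shifts}
This section extracts shifts from inequalities between probabilities. Neither result refers to the logic.

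\subsection{Fractional shifts}
The first result says that a linear inequality valid for all admissible noise is a positive combination of shift inequalities.

\begin{prop}\label{prop:dual}
Let $A\subseteq\Z^n$, and let $g:\Z^n\to[0,\infty)$ be bounded. Suppose that $\nu(A)\le\sum_b g(b)\nu(b)$ for every admissible $\nu$. Then there are weights $w:A\times\Z^n\to[0,\infty)$, vanishing where $\cost{b-a}=\infty$, such that
\[
\sum_b w(a,b)\ge1\quad(a\in A),\qquad\qquad \sum_a w(a,b)\,e^{\cost{b-a}}\le g(b)\quad(b\in\Z^n).
\]
\end{prop}

\begin{proof}
Let $W$ be the set of non-negative weights that satisfy the vanishing condition and the second family of inequalities. It is convex and closed under pointwise limits, and its members satisfy $w(a,b)\le g(b)e^{-\cost{b-a}}$. Hence $W$ is compact in the product topology. By dominated convergence, each row sum $R_a(w)=\sum_b w(a,b)$ is continuous on $W$. By compactness it suffices to find, for each finite $A_0\subseteq A$, some $w\in W$ with $R_a(w)\ge1$ for all $a\in A_0$.

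Suppose there is none. Then the compact convex set $\{(R_a(w))_{a\in A_0}:w\in W\}$ is disjoint from $[1,\infty)^{A_0}$. Strict separation gives $f:A_0\to[0,\infty)$ with
\begin{equation}\label{eq:sep}
\sum_{a\in A_0}f(a)R_a(w)<\sum_{a\in A_0}f(a)\qquad\text{for all }w\in W.
\end{equation}
In particular $f\neq0$. Define
\[
\nu(b)=\max_{a\in A_0}f(a)\,e^{-\cost{b-a}} .
\]
This function is summable, is at least $f$ on $A_0$, and satisfies the shift inequality by subadditivity. After rescaling $f$, it is an admissible distribution. For each $b$ choose a maximizer $a_b$ and put $w(a_b,b)=g(b)e^{-\cost{b-a_b}}$, with all other weights zero. Then $w\in W$, and \eqref{eq:sep} reads
\[
\sum_b g(b)\nu(b)<\sum_{a\in A_0}f(a)\le\nu(A).
\]
This contradicts the hypothesis.
\end{proof}

\subsection{A single shift}
The second result uses only the standard noise. It holds equally for continuous Laplace noise, which we need in \S\ref{sec:automata}.

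\begin{prop}\label{prop:ray}
Let $\eta$ be standard noise, discrete or continuous. Let $K$ be a Borel subset of the polyhedron $\{(x,y):Ax+By\le h\}$, and put $P(x)=\Pr[(x,\eta)\in K]$. Suppose that $P(x_0)>0$ and that
\[
P(x_0+tv)\le e^{\epsilon}P(x_0+(t+1)v)\qquad\text{for all }t\in\mathbb{N}.
\]
Then there is $s\in\R^n$ with $Av+Bs\le0$ and $\cost{s}\le\epsilon$.
\end{prop}

\begin{proof}
Let $\rho_t=\inf\{\cost{y}:y\in\R^n,\ A(x_0+tv)+By\le h\}$. For $0<\theta<1$ the moment $C_\theta=\mathbb{E}\,e^{\theta\cost{\eta}}$ is finite. Iterating the hypothesis and applying Markov's inequality gives
\[
e^{-\epsilon t}P(x_0)\le P(x_0+tv)\le\Pr[\cost{\eta}\ge\rho_t]\le C_\theta\,e^{-\theta\rho_t}.
\]
So $\rho_t$ is finite and $\limsup_t\rho_t/t\le\epsilon/\theta$. Letting $\theta\to1$, we get $\limsup_t\rho_t/t\le\epsilon$.

Choose $y_t$ with $A(x_0+tv)+By_t\le h$ and $\cost{y_t}\le\rho_t+1$. The sequence $y_t/t$ is bounded, so it has a limit point $s$. The sign conditions at one-sided positions pass to the limit, so $\cost{s}\le\epsilon$. Dividing the inequalities for $y_t$ by $t$ and taking the limit gives $Av+Bs\le0$.
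\end{proof}

\section{Completeness of the program logic}

\paragraph{Proof system.}
A judgment $\J{c_1}{\langle\epsilon,\delta\rangle}{c_2}{\Phi}{\Psi}$ asserts that, from initial memories related by $\Phi$, the final memories have an $(\epsilon,\delta)$-approximate coupling supported in $\Psi$. The tags $\lt$ and $\rt$ refer to the two memories. We work directly with derivations and will not need the definition of approximate couplings. Every axiom of \aprhl{} has $\delta=0$, so replacing each $\delta$ in a derivation by zero gives another derivation. We therefore write only $\epsilon$.

We recall the rules of~\cite{BGGHS}. The assignment rule substitutes into the postcondition at cost zero, \rname{Seq} adds costs, and \rname{Conseq} weakens a judgment. The rule \rname{Cond} relates conditionals with equal guards, while \rname{Cond-L} and \rname{Cond-R} split a conditional on one side only. The remaining rules are as follows.
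\begin{itemize}
\item \rname{LapGen} is the axiom
\[
\J{y_1\rand\Lap_\alpha(e_1)}{k'\alpha}{y_2\rand\Lap_\alpha(e_2)}{|k+e_1\lt-e_2\rt|\le k'}{y_1\lt+k=y_2\rt}.
\]
Its one-sided version has the precondition $0\le k+e_1\lt-e_2\rt\le k'$. The two null axioms give both sides the same noise at cost zero.
\item \rname{Forall-Eq} infers the postcondition $x\lt=x\rt$ at cost $\epsilon$ from the postconditions $x\lt=i\Rightarrow x\rt=i$ at cost $\epsilon$, one for each value $i$.
\item \rname{While} relates two loops with an invariant under which the guards agree. It uses an integer variant, initially at most $N$, which strictly decreases and is positive while the guards hold. If the bodies are related at cost $\epsilon_k$ when the variant is $k$, the loops are related at cost $\sum_{k=1}^N\epsilon_k$. The rule \rname{WhileExt} is the special case with one non-zero $\epsilon_k$.
\end{itemize}
Only the main rules are printed in~\cite{BGGHS}, so we make the routine ones explicit. Either side of the assignment rule, or both, may be $\mathsf{skip}$. Sequencing is associative with unit $\mathsf{skip}$. A sampling axiom may carry a frame, that is, an assertion not mentioning the sampled variables. The rule \rname{Case} combines judgments that differ only in their preconditions into one with the disjunction as precondition. The family may be infinite or empty. Finally, assertions are arbitrary relations on memories, and variants are arbitrary integer functions of the first memory.

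\paragraph{Soundness.}
Every derivation contains a \emph{randomness alignment} in the sense of Zhang and Kifer~\cite{LightDP}.

\begin{prop}\label{prop:align}
Suppose that $\J{c_1}{\epsilon}{c_2}{\Phi}{\Psi}$ is derivable and $(m_1,m_2)\in\Phi$. Then there is an injection $\varphi$ from the runs of $c_1$ from $m_1$ to the runs of $c_2$ from $m_2$ such that, for every run $a$, the runs $a$ and $\varphi(a)$ have the same schedule, $\cost{\varphi(a)-a}\le\epsilon$, and the two final memories satisfy $\Psi$.
\end{prop}

\begin{proof}
We use induction on the derivation. Assignments and $\mathsf{skip}$ have only the empty run. For \rname{LapGen} and its one-sided version, take $\varphi(a)=a+k+e_1(m_1)-e_2(m_2)$. For the null axioms, take the identity. Frames are unaffected by the sampling. For \rname{Conseq}, \rname{Case} and the conditional rules, use the injection of a premise that applies to $(m_1,m_2)$.

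For \rname{Seq}, a run splits uniquely as $aa'$. Let $\varphi_1$ come from the first premise, and let $\varphi_a$ come from the second premise at the memories reached by $a$ and $\varphi_1(a)$. Put $\varphi(aa')=\varphi_1(a)\varphi_a(a')$. The costs add. The image also splits uniquely, so it determines first $a$ and then $a'$.

For \rname{While}, use a second induction on the bound $N$. If the guards are false, both loops have only the empty run. Otherwise the variant has a value $k$ with $1\le k\le N$. Compose the injection for the bodies with the injections for the bound $k-1$, as for \rname{Seq}.

For \rname{Forall-Eq}, put $\varphi(a)=\varphi_i(a)$, where $i$ is the final value of $x$ along $a$ and $\varphi_i$ comes from premise $i$. The run $\varphi(a)$ also ends with $x=i$. So runs with different values of $i$ have different images, and $\varphi$ is injective.
\end{proof}

Suppose that $c$ is oblivious and $m_1,m_2$ have the same public part. An admissible $\nu$ satisfies $\nu(a)\le e^\epsilon\nu(\varphi(a))$. Summing over $a$, we see that a derivation at cost $\epsilon$ with postcondition $E\lt\Rightarrow F\rt$ gives
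\begin{equation}\label{eq:imp}
\Pr_{\eta\sim\nu}[c(m_1,\eta)\in E]\le e^\epsilon\Pr_{\eta\sim\nu}[c(m_2,\eta)\in F].
\end{equation}
In particular, a derivation with postcondition $r\lt=r\rt$ establishes robust $\epsilon$-privacy.

\paragraph{Deriving shifts.}
In the other direction, the logic can follow any fixed shift of the noise, even when the two runs take different private branches.

\begin{prop}\label{prop:shift}
Let $c$ be oblivious, and let $\Theta$ be a set of pairs of memories that all have the same public part $p$. Let $n$ be the length of the schedule from $p$, and let $s\in\Z^n$ have finite cost. Then $\J{c}{\cost{s}}{c}{\Theta}{\Theta^s}$ is derivable, where
\[
\Theta^s=\{(c(m_1,\eta),\,c(m_2,\eta+s)):(m_1,m_2)\in\Theta,\ \eta\in\Z^n\}.
\]
\end{prop}

\begin{proof}
We use induction over commands that meet the three syntactic conditions and terminate from $p$. Note that the memories in $\Theta^s$ again share a public part.

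Suppose $c$ has no loop and no sampling, which covers the conditionals with non-public guards. Relate $c$ to $\mathsf{skip}$ using \rname{Cond-L} and assignments. Relate $\mathsf{skip}$ to $c$ symmetrically, and combine the two judgments by \rname{Seq}.

Suppose $c$ samples $y$ with centre $e$. By \rname{Case} and \rname{Conseq} we may assume $\Theta=\{(m_1,m_2)\}$. Apply \rname{LapGen}, or its one-sided version, with $k=s+e(m_2)-e(m_1)$ and $k'=|s|$. As the frame, state that all variables other than $y$ have their values from $m_1$ and $m_2$. The resulting postcondition is $\Theta^s$.

For a sequence, split $s$ into two blocks and apply \rname{Seq}. For a conditional with a public guard, apply \rname{Cond}. The branch that is not taken has a false precondition and follows from the empty instance of \rname{Case}.

For a loop, let $p_0,\dots,p_N$ be the public parts at the successive tests of the guard. They are distinct because the loop terminates. Split $s$ into blocks $s^0,\dots,s^{N-1}$, one for each iteration. Put $\Theta_0=\Theta$, and let $\Theta_{j+1}$ be the postcondition that the induction hypothesis gives for the body, from $\Theta_j$ with shift $s^j$. Apply \rname{While} with invariant $\bigcup_j\Theta_j$, with a variant equal to $N-j$ on memories with public part $p_j$, and with $\epsilon_{N-j}=\cost{s^j}$. The total cost is $\cost{s}$, and on exit $\Theta_N=\Theta^s$ holds.
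\end{proof}

\paragraph{Covering proofs.}
Injections alone do not capture robust privacy. Consider $y\rand\Lap_1(0);\ r\leftarrow(|y|=x)$ with a private bit $x$. This program is robustly $\ln(1+2e)$-private, because $\nu(\{-1,1\})\le2e\,\nu(0)$ and $\nu(0)\le e\,\nu(1)$. But it has no derivation, since $\{-1,1\}$ does not inject into $\{0\}$. What is missing is a way to average several couplings. Write $[E]$ for the indicator function of a set $E$ of memories.

\begin{definition}[Covering proof]
A \emph{covering proof} of $(\epsilon,\delta)$-privacy for $c$ gives, for each $(m_1,m_2)\in\Phi$ and each set $S$ of outputs, a countable family of \aprhl{} derivations
\[
\J{c}{\epsilon_j}{c}{\{(m_1,m_2)\}}{(E_j\lt\Rightarrow F_j\rt)}
\]
and weights $w_j\ge0$ such that, on every memory,
\begin{equation}\label{eq:cover}
[r\in S]\le\sum_jw_j[E_j]\qquad\text{and}\qquad\sum_jw_je^{\epsilon_j}[F_j]\le e^\epsilon[r\in S]+\delta .
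\end{equation}
\end{definition}

This generalizes a final use of \rname{Forall-Eq}, where $j$ ranges over $S$, all weights are $1$, and $E_j$ and $F_j$ are both $r=j$. The conditions \eqref{eq:cover} do not mention the program or any probability.

Assertions may need to refer to samples that the program has overwritten. Let $\hat c$ be $c$ with a fresh private list, initially empty, to which each sample is appended. This auxiliary variable does not affect the output. It makes $\eta\mapsto\hat c(m,\eta)$ injective, since two runs log different values at the first position where their noise differs.

\begin{thm}\label{thm:robust}
Let $c$ be oblivious and $\epsilon,\delta\ge0$. Then $c$ is robustly $(\epsilon,\delta)$-private if and only if $\hat c$ has a covering proof of $(\epsilon,\delta)$-privacy.
\end{thm}

\begin{proof}
Fix $(m_1,m_2)\in\Phi$ and $S$. Given a covering proof and an admissible $\nu$, write $\Pr_i$ for probabilities of events about $\hat c(m_i,\eta)$ with $\eta\sim\nu$. By \eqref{eq:cover} and \eqref{eq:imp},
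\[
\Pr\nolimits_1[r\in S]\le\sum_jw_j\Pr\nolimits_1[E_j]\le\sum_jw_je^{\epsilon_j}\Pr\nolimits_2[F_j]\le e^\epsilon\Pr\nolimits_2[r\in S]+\delta .
\]

Conversely, suppose that $c$ is robustly $(\epsilon,\delta)$-private. Put
\[
A=\{a:\out(m_1,a)\in S\},\qquad g(b)=e^\epsilon[\out(m_2,b)\in S]+\delta .
\]
Inequality \eqref{eq:dp} is the hypothesis of Proposition~\ref{prop:dual}, which provides weights $w(a,b)$. For each pair $j=(a,b)$ of positive weight, take
\[
E_j=\{\hat c(m_1,a)\},\qquad F_j=\{\hat c(m_2,b)\},\qquad\epsilon_j=\cost{b-a},\qquad w_j=w(a,b).
\]
Apply Proposition~\ref{prop:shift} with $s=b-a$. Its postcondition implies $E_j\lt\Rightarrow F_j\rt$, because $\hat c(m_1,\eta)=\hat c(m_1,a)$ forces $\eta=a$.

Add one more index, with $E_0$ the set of memories not of the form $\hat c(m_1,\eta)$, and with $F_0=\emptyset$, $\epsilon_0=0$ and $w_0=1$. Its judgment follows from Proposition~\ref{prop:shift} with $s=0$.

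A memory with $r\in S$ either lies in $E_0$ or equals $\hat c(m_1,a)$ for some $a\in A$. So the row sums of $w$ give the first inequality in \eqref{eq:cover}. The left side of the second inequality equals $\sum_aw(a,b)e^{\cost{b-a}}\le g(b)$ at the memory $\hat c(m_2,b)$, and is zero at all memories not of this form.
\end{proof}

\section{Unimodular programs}

We now return to ordinary privacy and to the logic without covering proofs or auxiliary variables.

Algorithms like Sparse Vector are meant to be private for all queries of bounded sensitivity, so we regard the vector of query answers as the input. An initial memory consists of a public part $p$ and a private vector $x\in\Z^d$, where $d$ may depend on $p$. Any other private variables have fixed initial values. Given sets $V_p\subseteq\Z^d$, the relation $\Phi$ relates $(p,x)$ to $(p,x+v)$ for all $x\in\Z^d$ and $v\in V_p$. The choice $V_p=\{-1,0,1\}^d$ models $1$-sensitive queries, and $V_p=\{0,1\}^d\cup\{0,-1\}^d$ models monotone ones.

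\begin{definition}[Unimodular program]
An oblivious program is \emph{polyhedral} if, for each $p$ and each value $o$ taken by $\out((p,x),\eta)$:
\begin{enumerate}
\item there are integer matrices $A,B$ and a vector $h$, depending on $p$ and $o$, such that for all $(x,\eta)\in\Z^d\times\Z^n$,
\[
\out((p,x),\eta)=o\iff Ax+B\eta\le h;
\]
\item $o$ has positive probability under the standard noise for some $x$.
\end{enumerate}
It is \emph{unimodular} if each $B$ can be chosen totally unimodular, meaning that all of its square minors are $0$ or $\pm1$.
\end{definition}

The second condition is automatic when there are no one-sided samplings. The first is easy to check in the typical case. Suppose that each sample is centred at a constant or an input, and that each output value is characterized by a conjunction of comparisons, between two samples or between a sample and a constant. Then each row of $B$ has at most one entry $1$, at most one entry $-1$ and no other non-zero entry, so $B$ is totally unimodular. The output need not reveal the branches taken. For instance, Report-noisy-max returns $i$ exactly when sample $i$ exceeds the earlier samples and is at least the later ones.

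For a polyhedral program, define
\[
\kappa=\sup_{p,\ o,\ v\in V_p}\ \inf\{\cost{s}:s\in\R^n,\ Av+Bs\le0\},
\]
where the infimum of the empty set is $\infty$.

\begin{thm}\label{thm:exact}
For a unimodular program $c$ and $\epsilon\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $c$ is $\epsilon$-private;
\item[(b)] $\kappa\le\epsilon$;
\item[(c)] $\J{c}{\epsilon}{c}{\Phi}{r\lt=r\rt}$ is derivable in \aprhl;
\item[(d)] $c$ is robustly $\epsilon$-private.
\end{enumerate}
\end{thm}

\paragraph{Informal proof.}
Move the input $t$ steps in direction $v$. Privacy keeps the probability of $o$ above a constant times $e^{-\epsilon t}$, so some noise vector of cost about $\epsilon t$ still produces $o$. By convexity, the average movement of the noise per step is a shift that preserves $o$ from every starting point. Unimodularity makes this shift integral, and the logic can then follow it.

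\paragraph{Formal proof.}
\emph{(a) implies (b).} Fix $p$, $o$ and $v\in V_p$. Let $K$ be the set of pairs $(x,\eta)$ that give $o$, and choose $x_0$ where $o$ has positive probability. Each input $x_0+tv$ is adjacent to the next. Proposition~\ref{prop:ray} gives $s$ with $Av+Bs\le0$ and $\cost{s}\le\epsilon$.

\emph{(b) implies (c).} By \rname{Case}, fix the initial memories $(p,x)$ and $(p,x+v)$. By \rname{Forall-Eq}, it suffices to derive $r\lt=o\Rightarrow r\rt=o$ at cost $\epsilon$ for each $o$. If $o$ is never output, use Proposition~\ref{prop:shift} with $s=0$.

Otherwise write $s=s^+-s^-$, omitting $s_i^-$ at one-sided positions. The infimum in the definition of $\kappa$ becomes the linear program
\[
\text{minimize }\sum_i\alpha_i(s_i^++s_i^-)\quad\text{subject to}\quad Bs^+-Bs^-\le-Av,\quad s^+,s^-\ge0 .
\]
It is feasible by (b) and bounded below, so its minimum is attained at a vertex. Its matrix is totally unimodular and its right side is integral. By the Hoffman--Kruskal theorem~\cite[Ch.~19]{Schrijver}, all vertices of such a system are integral. This gives $s\in\Z^n$ with $Av+Bs\le0$ and $\cost{s}\le\epsilon$. Now
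\[
Ax+B\eta\le h\quad\text{implies}\quad A(x+v)+B(\eta+s)\le h .
\]
So the postcondition of Proposition~\ref{prop:shift} implies $r\lt=o\Rightarrow r\rt=o$, and \rname{Conseq} finishes the derivation.

\emph{(c) implies (d)} by Proposition~\ref{prop:align}, and \emph{(d) implies (a)} because the standard noise is admissible.\qed

\medskip
Thus a unimodular program with no derivation at cost $\epsilon$ is not $\epsilon$-private. The theorem also shows that its optimal parameter scales linearly with the rates, and that no admissible noise is worse for it than independent Laplace noise.

\paragraph{Sparse Vector and Report-noisy-max.}
Consider Sparse Vector with one noisy threshold of rate $\alpha$ and $n$ noisy queries of rate $\beta$. It returns the indices of the first $k\ge1$ queries that reach the threshold, or all such indices if there are fewer. Above Threshold is the case $k=1$. The bound $\alpha+2k\beta$ is well known~\cite{LSL}, and Theorem~\ref{thm:exact} gives the exact value.

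\begin{cor}
For $n\ge2$ queries of sensitivity $1$, the optimal privacy parameter of Sparse Vector is
\[
\min\bigl\{\,n\beta,\ \alpha+2\beta\min(k,\lfloor n/2\rfloor)\,\bigr\}.
\]
That of Report-noisy-max, with two-sided or one-sided noise of rate $\beta$, is $2\beta$.
\end{cor}

\begin{proof}
An output of Sparse Vector specifies a set $P$ of queries that reach the threshold and a set $N$ of queries that do not. If the threshold is shifted by $\sigma$, the cheapest shifts of the queries give the total cost
\[
\alpha|\sigma|+\beta\sum_{j\in P}\max(\sigma-v_j,0)+\beta\sum_{j\in N}\max(v_j-\sigma,0).
\]
For every $\sigma$, this is largest when $v=-1$ on $P$ and $v=1$ on $N$. The minimum is then attained at some $\sigma\in\{0,1,-1\}$, and equals
\[
\min\{\beta(|P|+|N|),\ \alpha+2\beta|P|,\ \alpha+2\beta|N|\}.
\]
We always have $|P|\le k$ and $|P|+|N|\le n$. So the maximum occurs when $|P|=\min(k,\lfloor n/2\rfloor)$ and the last query is in $P$, which gives $|N|=n-|P|$.

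For Report-noisy-max, every index has positive probability on input $0$. With output $i$, the constraints are $v_j+s_j\le v_i+s_i$ for all $j$. Shifting only coordinate $i$, by $2$, always satisfies them. If $v_i=-1$ and $v_j=1$, they force $s_i-s_j\ge2$.
\end{proof}

\paragraph{Limits of the logic.}
One would like (a) and (c) to be equivalent for all oblivious programs. This is false, and both parts of our hypothesis matter.

\begin{thm}\label{thm:limits}
Let $0<\gamma<1$, and take $1$-sensitive queries.
\begin{enumerate}
\item There is an oblivious $\gamma$-private program that is not robustly $\epsilon$-private for any $\epsilon$. Its privacy has no \aprhl{} derivation at any cost.
\item There is a polyhedral $\gamma^2$-private program for which every \aprhl{} derivation of privacy costs at least $\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first claim, fix an integer $M\ge2$, let the length $n$ of the input be public, and consider
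\[
\begin{array}{l}
u\rand\Lap_1(0);\ r\leftarrow\mathsf{true};\\
\mathsf{for}\ j=1,\dots,n\ \mathsf{do}\ \{\,z\rand\Lap_1(x_j);\ \mathsf{if}\ z<0\ \mathsf{then}\ r\leftarrow\mathsf{false}\,\};\\
\mathsf{if}\ u<M\ \mathsf{then}\ r\leftarrow(u\le0).
\end{array}
\]
Each of the two outputs has probability at least $\Pr[u=1]$ on every input. The input matters only when $u\ge M$. So the program is private with parameter
\[
\ln\Bigl(1+\frac{\Pr[u\ge M]}{\Pr[u=1]}\Bigr)\le2e^{1-M},
\]
which is at most $\gamma$ for large $M$.

Now translate the noise of $u$ by $L$, which keeps it admissible. As $L\to\infty$, the probability of $\mathsf{true}$ tends to $\prod_j\Pr[x_j+\eta_j\ge0]$. On the adjacent inputs $(0,\dots,0)$ and $(-1,\dots,-1)$, these limits have ratio $e^n$. So robust $\epsilon$-privacy requires $\epsilon\ge n$ for every $n$. By Proposition~\ref{prop:align}, there is no derivation.

For the second claim, consider the polyhedral program
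\[
y_1\rand\Lap_\gamma(x);\quad y_2\rand\Lap_\beta(0);\quad r\leftarrow y_1+2y_2 .
\]
An injection that preserves the output between the inputs $0$ and $1$ must change the parity of $\eta_1$. By Proposition~\ref{prop:align}, every derivation costs at least $\gamma$.

To bound the true parameter, let $f(t)=\Pr[\eta_1+2\eta_2=t]$, and let $Z$ be the normalizing constant of $\eta_2$. With congruences taken modulo $2$,
\[
Zf(t)=\sum_{a\equiv t}\Pr[\eta_1=a]\,e^{-\beta|t-a|/2}.
\]
Hence $Ze^{\beta|t|/2}f(t)$ lies between the two numbers $\sum_{a\equiv t}\Pr[\eta_1=a]\,e^{\pm\beta|a|/2}$. These depend only on the parity of $t$, and both tend to $\Pr[\eta_1\equiv t]$ as $\beta\to0$. The ratio of the probabilities that $\eta_1$ is even and odd is $\cosh\gamma$. Therefore $\sup_t f(t)/f(t\pm1)$ tends to $\cosh\gamma\le e^{\gamma^2/2}$, and the program is $\gamma^2$-private for small $\beta$.
\end{proof}

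\section{DiP automata}\label{sec:automata}

The parameter $\kappa$ is a supremum over inputs of all lengths. For the finite-state model of~\cite{CSV,CSVB}, which uses continuous noise, we can still decide how large it is.

A \emph{DiP automaton} has finitely many states and real registers. At each step it draws a continuous Laplace sample $z$. The state determines a positive rational rate and a constant centre, to which an \emph{input state} adds the next real input. A transition is guarded by a conjunction of tests $z\ge y$ or $z<y$, where each $y$ is an initialized register, and the guards at a state are mutually exclusive. The transition may store $z$ in some registers. It outputs a symbol, or releases $z$, or releases a second independent sample drawn for the same input with its own rate and centre.

We consider \emph{output-distinct} automata, in which the outputs determine the path of transitions. Input sequences are adjacent if they differ by at most $1$ in each coordinate. The automaton is \emph{$d$-private} if, for each finite path $\pi$ from the initial state and each Borel set $U$, the probability of following $\pi$ with released values in $U$ changes by a factor of at most $e^d$ between adjacent inputs.

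For a path $\pi$, let $G_\pi$ be the graph on its samples with an edge $i\to j$ whenever a guard requires $z_i$ to be below $z_j$. The path has positive probability exactly when $G_\pi$ is acyclic. Let $I$ be the set of samples that read an input, and $R$ the set of released samples. For a non-negative flow $f$ on the edges, let $y_i(f)$ be the outflow minus the inflow at $i$. Define
\[
\kappa_\pi=\sum_{i\in I\cap R}\alpha_i+\max\Bigl\{\sum_{i\in I\setminus R}|y_i(f)|\ :\ f\ge0,\ \ |y_i(f)|\le\alpha_i\text{ for all }i\notin R\Bigr\}.
\]

\begin{thm}\label{thm:automata}
An output-distinct DiP automaton is $d$-private if and only if $\kappa_\pi\le d$ for every path $\pi$ with $G_\pi$ acyclic. With the rates and a rational $d\ge0$ given in binary, deciding this is in PSPACE. It is coNP-hard even for one register.
\end{thm}

In~\cite{CSV,CSVB} all rates are multiplied by a parameter $\epsilon$, and one asks for $d\epsilon$-privacy for all $\epsilon>0$. Since $\kappa_\pi$ scales linearly with the rates, this is the same condition.

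\paragraph{Informal proof.}
Along a fixed path the automaton is polyhedral, so its privacy loss is the cost of the best shift. The dual of that linear program is a flow problem. A violation needs only a bounded amount of flow, which can be guessed one step at a time.

\paragraph{Formal proof.}
\emph{The formula.} Fix $\pi$ with $G_\pi$ acyclic, and fix a difference of adjacent inputs. Let $v_i$ be the change in the centre of sample $i$, so that $v_i=0$ outside $I$. A shift $s$ of the noise moves sample $i$ by $u_i=v_i+s_i$. Suppose that
\begin{equation}\label{eq:u}
u_i\le u_j\ \text{ for each edge }i\to j,\qquad u_i=0\ \text{ for each }i\in R.
\end{equation}
Then the shift preserves the path and the released values, and it changes the density by a factor of at most $e^{\cost{s}}$. So the privacy inequality holds for every $U$ with parameter $\cost{s}$.

Conversely, suppose that the automaton is $d$-private, and take $U$ to be a bounded box of positive probability. Proposition~\ref{prop:ray}, applied to the inequalities of the guards and the box, gives a shift that satisfies \eqref{eq:u} and costs at most $d$.

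The least valid $d$ is therefore the supremum over $\pi$ and $v$ of the minimum of $\sum_i\alpha_i|u_i-v_i|$ subject to \eqref{eq:u}. Introduce multipliers $f\ge0$ for the edges. The infimum of $\alpha|u-v|+yu$ over $u\in\R$ is $yv$ if $|y|\le\alpha$, and $-\infty$ otherwise. By linear programming duality, the minimum equals
\[
\sum_{i\in I\cap R}\alpha_i|v_i|+\max_f\sum_{i\in I\setminus R}v_i\,y_i(f),
\]
with $f$ constrained as in $\kappa_\pi$. Each input is read by at most one unreleased sample. So we can choose the input differences in $\{-1,1\}$ to match the signs of the $y_i(f)$, and the maximum over $v$ is $\kappa_\pi$.

\emph{The algorithm.} Scale the rates and $d$ to integers. For fixed signs $v_i$ the maximization is a network flow problem with integer bounds, so some optimal flow is integral. Decompose it into unit paths, each leading from a vertex with $y_i>0$ to a vertex with $y_i<0$. Deleting paths preserves the constraints, and each path contributes $0$, $1$ or $2$ to the objective, independently of the others. Hence if $\kappa_\pi>d$, a flow made of at most $d+1$ unit paths already witnesses this.

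A nondeterministic procedure guesses $\pi$ one transition at a time, together with flow values at most $d+1$ on the new edges. It remembers:
\begin{itemize}
\item the state, and which registers hold the same sample;
\item for each stored sample, its rate, its membership in $I$ and $R$, and its net outflow so far, rejecting if this leaves $[-d-1,d+1]$;
\item the reachability relation of $G_\pi$ among the stored samples, rejecting if a new sample closes a cycle; and
\item the value of the objective so far, including the first sum in $\kappa_\pi$, capped at $d+1$.
\end{itemize}
A sample that is no longer stored acquires no further edges. At that point, or at the end of the path, the procedure checks its constraint and adds its contribution. It accepts if the final value is $d+1$. This detects violations in polynomial space, and Savitch's theorem gives membership in PSPACE.

\emph{Hardness.} We reduce from \textsc{Partition}. Given positive integers $w_1,\dots,w_m$ with sum $W$, build a chain of $m+2$ input states with rates $W,w_1,\dots,w_m,W$. Each state stores its sample and outputs a symbol. Each state after the first requires its sample to be at least the stored one. For the full path, $G_\pi$ is a directed path, and $\kappa_\pi\le3W$, with equality exactly when $|y_i|=\alpha_i$ at every vertex for some flow.

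In such a flow the first vertex has $y_i=W$ and the last has $y_i=-W$. The $y_i$ sum to zero, so the remaining signs split the $w_i$ into two equal halves. Conversely, such a split defines a flow, because all partial sums of the $y_i$ are non-negative. Proper prefixes have $\kappa_\pi\le2W$, and every $\kappa_\pi$ is an integer. So the automaton is $(3W-1)$-private exactly when no equal split exists.\qed

\medskip
The algorithm of~\cite{CSVB} decides whether some valid constant exists and, if so, finds one. All the $\kappa_\pi$ are multiples of the reciprocal of a common denominator of the rates. A binary search using Theorem~\ref{thm:automata} therefore computes the optimal constant.

\section{Related work}

The logic \aprhl{}~\cite{BGGHS} extends \textsf{apRHL}~\cite{BKOZ}. Its sampling rules and its pointwise principle are the tools behind Proposition~\ref{prop:shift}. Injective maps on the noise underlie \textsf{LightDP}~\cite{LightDP}, and Ding et al.~\cite{DWZK} choose such maps separately for each output. Albarghouthi and Hsu~\cite{AH} synthesize coupling proofs automatically. These works use shifts as a sufficient condition for privacy.

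Avanzini et al.~\cite{eRHL} prove completeness of \textsf{eRHL} for a larger class of programs than ours, using quantitative assertions and exact reasoning about each sampling. They also observe that randomized response and amplification by subsampling are beyond \textsf{apRHL}. The first example in Theorem~\ref{thm:limits} is an amplification effect of this kind. Duality has been used to characterize approximate liftings~\cite{star} and to obtain complete quantitative relational logics~\cite{eRHL,BGWZ}. There the two output distributions are given, whereas Proposition~\ref{prop:dual} dualizes over the noise distribution. Privacy for a whole class of random sources was studied by Dodis et al.~\cite{DLMV}, for Santha--Vazirani sources. The first step of Proposition~\ref{prop:ray} is the group privacy argument familiar from packing bounds~\cite{HT}.

The closest work to Theorems~\ref{thm:exact} and~\ref{thm:automata} concerns automata. The existence of a finite constant is decidable in linear time for one register~\cite{CSV}, and is PSPACE-complete for output-distinct automata with many registers~\cite{CSVB}. Farzan, Li, Nikolov and Nittoor~\cite{FLNN} obtain decision procedures for this kind of program from shift couplings, and the idea of optimizing the shifts of a coupling proof should be credited to that line of work. We know of no earlier proof that the optimal shift cost equals the true privacy parameter. For fixed finite input and output domains, Barthe et al.~\cite{BCJSV} decide privacy by a reduction to real arithmetic with exponentials.

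\section{Conclusion}

Shift couplings, combined by weighted covers, prove exactly the privacy guarantees that follow from the shift inequality. For unimodular programs, the original rules already reach the true value of $\epsilon$. In general they do not, and Theorem~\ref{thm:limits} shows that closing the gap requires facts about the noise beyond the shift inequality.

Our results have three limits. The completeness theorems concern oblivious programs. For $\delta>0$ we characterize only robust privacy, which does not benefit from independence of the samples. For automata with one register, the complexity of checking a given constant lies somewhere between coNP-hardness and PSPACE. A natural next step is a logic that is complete for noise that is admissible and independent.

\begin{thebibliography}{99}
\small
\bibitem{AH} A. Albarghouthi and J. Hsu. Synthesizing coupling proofs of differential privacy. POPL 2018.
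\bibitem{eRHL} M. Avanzini, G. Barthe, D. Davoli and B. Gr\'egoire. A quantitative probabilistic relational Hoare logic. POPL 2025. arXiv:2407.17127.
\bibitem{BCJSV} G. Barthe, R. Chadha, V. Jagannath, A. P. Sistla and M. Viswanathan. Deciding differential privacy for programs with finite inputs and outputs. LICS 2020.
\bibitem{star} G. Barthe, T. Espitau, J. Hsu, T. Sato and P.-Y. Strub. Relational $\star$-liftings for differential privacy. \emph{Logical Methods in Computer Science} 15(4), 2019.
\bibitem{BGGHS} G. Barthe, M. Gaboardi, B. Gr\'egoire, J. Hsu and P.-Y. Strub. Proving differential privacy via probabilistic couplings. LICS 2016. arXiv:1601.05047.
\bibitem{BGWZ} G. Barthe, M. Gao, T. Wang and L. Zhou. Complete quantum relational Hoare logics from optimal transport duality. 2025. arXiv:2501.15238.
\bibitem{BKOZ} G. Barthe, B. K\"opf, F. Olmedo and S. Zanella-B\'eguelin. Probabilistic relational reasoning for differential privacy. \emph{ACM TOPLAS} 35(3), 2013.
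\bibitem{CSV} R. Chadha, A. P. Sistla and M. Viswanathan. On linear time decidability of differential privacy for programs with unbounded inputs. LICS 2021. arXiv:2104.14519.
\bibitem{CSVB} R. Chadha, A. P. Sistla, M. Viswanathan and B. Bhusal. Deciding differential privacy of online algorithms with multiple variables. CCS 2023. arXiv:2309.06615.
\bibitem{DWZK} Z. Ding, Y. Wang, D. Zhang and D. Kifer. Free gap information from the differentially private sparse vector and noisy max mechanisms. 2019. arXiv:1904.12773.
\bibitem{DLMV} Y. Dodis, A. L\'opez-Alt, I. Mironov and S. Vadhan. Differential privacy with imperfect randomness. CRYPTO 2012.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{FLNN} A. Farzan, S. Li, A. Nikolov and V. Nittoor. Efficient decision procedures for differential privacy via probabilistic couplings. TPDP 2024.
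\bibitem{HT} M. Hardt and K. Talwar. On the geometry of differential privacy. STOC 2010.
\bibitem{LSL} M. Lyu, D. Su and N. Li. Understanding the sparse vector technique for differential privacy. \emph{PVLDB} 10(6), 2017.
\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{LightDP} D. Zhang and D. Kifer. LightDP: Towards automating differential privacy proofs. POPL 2017.
\end{thebibliography}

\end{document}
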